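\documentclass{amsart}
\usepackage{amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Reg}{\mathsf{Reg}}
\newcommand{\Con}{\mathrm{Con}}
\newcommand{\Eq}{\mathrm{Eq}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\M}{\ensuremath{(\mathsf{M})}}

\begin{document}

\title{Descent for regular epimorphisms via the modular law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of a theorem of Everaert. For a regular category $\Ac$ in which any two regular epimorphisms with a common domain have a pushout, the category $\Reg(\Ac)$ of regular epimorphisms is regular precisely when all of its regular epimorphisms are effective for descent, and in that case those of $\Ac$ are effective for descent too. The proof rests on one observation: in a regular category, effective descent follows from the modular law for kernel pairs.
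\end{abstract}

\maketitle

\section{Introduction}

A regular category is called \emph{almost exact} when each of its regular epimorphisms is an effective descent morphism. Janelidze and Sobral \cite{JS} showed that the category $\Reg(\Ac)$ of regular epimorphisms in an exact Goursat category $\Ac$ is almost exact. Everaert \cite{Ev} then found that, for a regular category $\Ac$, the mere regularity of $\Reg(\Ac)$ makes both $\Ac$ and $\Reg(\Ac)$ almost exact.

The proof in \cite{Ev} treats the two categories by different methods. For $\Ac$, it shows that reflexive coequalisers are stable under pullback and appeals to Beck's monadicity theorem. For $\Reg(\Ac)$, it translates descent data into discrete fibrations, invokes a criterion for effective descent in those terms \cite{JST}, and analyses discrete fibrations and effective equivalence relations in $\Reg(\Ac)$.

Here one argument serves for both categories, and it starts from the definition of effective descent. A descent datum comes with three kernel pairs $\alpha$, $\beta$, $\gamma$, and the equality
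\[
\alpha\wedge(\beta\vee\gamma)=(\alpha\wedge\beta)\vee\gamma
\]
makes it effective (Theorem \ref{descent}). If $\Reg(\Ac)$ is regular, a single pullback shows that this modular law holds in $\Ac$. It then holds in $\Reg(\Ac)$, whose lattices of kernel pairs are the same as those of $\Ac$. No monadicity theorem, discrete fibration or descent criterion is needed.

The connection between modularity and pullback stability used in Lemma \ref{modular} should not be taken as new: to our recollection, Bourn \cite{Bo} describes congruence modularity by a stability property of this kind in the category of all internal equivalence relations. Other sufficient conditions for almost exactness appear in \cite{GL,GN,Ro}. We know of no earlier use of the modular law for this purpose.

We take for granted only the elementary properties of a regular category, by which we mean a finitely complete category where kernel pairs have coequalisers and regular epimorphisms are stable under pullback. These properties are that (regular epi, mono) factorisations exist, that regular epimorphisms compose, and that $g$ is a regular epimorphism whenever $gf$ is.

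Let $p\colon E\to B$ be a morphism of a finitely complete category $\Cc$. The pullback functor $p^*\colon(\Cc\downarrow B)\to(\Cc\downarrow E)$ and its left adjoint, composition with $p$, induce a monad on $(\Cc\downarrow E)$. An algebra for this monad, or \emph{descent datum}, is a triple $(X,f,\xi)$ with $f\colon X\to E$ and $\xi\colon E\times_BX\to X$ such that
\[
f\xi=\pi_1,\qquad \xi\langle f,1\rangle=1,\qquad \xi(1\times\xi)=\xi(1\times\pi_2).
\]
The comparison functor $K^p$ takes $g\colon Y\to B$ to $(E\times_BY,\pi_1,1\times\pi_2)$.

\begin{definition}
We call $p$ an \emph{effective descent morphism} if $K^p$ is an equivalence, that is, if $p^*$ is monadic.
\end{definition}

A morphism $u\colon X\to E\times_BY$ over $E$ has the form $\langle f,q\rangle$ with $gq=pf$. It respects the algebra structures when $u\xi=\langle\pi_1,q\pi_2\rangle$. So the morphisms of descent data $(X,f,\xi)\to K^p(g)$ correspond to the morphisms $q\colon X\to Y$ satisfying
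\begin{equation}\label{maps}
gq=pf\qquad\text{and}\qquad q\xi=q\pi_2.
\end{equation}
This gives the following classical fact (see \cite{JST}), whose proof we include for completeness.

\begin{lemma}\label{ff}
The functor $K^p$ is fully faithful if and only if every pullback of $p$ is a regular epimorphism.
\end{lemma}

\begin{proof}
Take $(X,f,\xi)=K^p(h)$ for some $h\colon Z\to B$. Then $(\xi,\pi_2)$ is the kernel pair of the projection $p_h\colon E\times_BZ\to Z$, and for $t\colon h\to g$ the morphism $K^p(t)$ corresponds to $q=tp_h$. By \eqref{maps}, $K^p$ is therefore fully faithful exactly when each $p_h$ is the coequaliser of its kernel pair in $(\Cc\downarrow B)$. This is equivalent to the same condition in $\Cc$, because the forgetful functor $(\Cc\downarrow B)\to\Cc$ reflects coequalisers and, being left adjoint to $B\times-$, preserves them.
\end{proof}

\section{Main results}

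Write $\Eq(h)$ for the kernel pair of a morphism $h$, and $\Con(S)$ for the collection of kernel pairs of morphisms with domain $S$, ordered as subobjects of $S\times S$. Its least element is the diagonal $\Delta$, and $\Eq(h)\wedge\Eq(k)=\Eq\langle h,k\rangle$. The coequaliser of $\theta\in\Con(S)$ is written $S\to S/\theta$. We shall often use that $h$ factors through a regular epimorphism $d$ if and only if $\Eq(d)\leq\Eq(h)$. Consider the condition:
\begin{itemize}
\item[\M] \emph{For every object $S$, $\Con(S)$ is a modular lattice: it has binary joins, and $\gamma\leq\alpha$ implies $\alpha\wedge(\beta\vee\gamma)=(\alpha\wedge\beta)\vee\gamma$.}
\end{itemize}

\begin{theorem}\label{descent}
A regular category satisfying \M{} is almost exact.
\end{theorem}

\begin{proof}
Let $p\colon E\to B$ be a regular epimorphism. By Lemma \ref{ff}, it remains to show that any descent datum $(X,f,\xi)$ is isomorphic to some $K^p(g)$. On $S=E\times_BX$ put
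\[
\alpha=\Eq(\pi_1),\qquad\beta=\Eq(\pi_2),\qquad\gamma=\Eq(\xi).
\]
Then $\alpha\wedge\beta=\Delta$, and $\gamma\leq\alpha$ because $\pi_1=f\xi$.

The quotient $d\colon S\to Q=S/(\beta\vee\gamma)$ factors through both $\xi$ and $\pi_2$. These have the common section $\langle f,1\rangle$, so $d=q\xi=q\pi_2$ for one and the same $q\colon X\to Q$. Like $d$, the morphism $q$ is a regular epimorphism. The kernel pair of $pf\xi=p\pi_1=pf\pi_2$ contains $\beta$ and $\gamma$, so $pf\xi=gd$ for some $g\colon Q\to B$, whence $pf=gq$. By \eqref{maps}, we have a morphism of descent data
\[
u=\langle f,q\rangle\colon(X,f,\xi)\to K^p(g).
\]

Now $u\xi=\langle\pi_1,d\rangle=1\times q\colon E\times_BX\to E\times_BQ$ is a pullback of $q$, hence a regular epimorphism, and
\[
\Eq(u\xi)=\alpha\wedge(\beta\vee\gamma)=(\alpha\wedge\beta)\vee\gamma=\gamma=\Eq(\xi).
\]
Thus $u\xi$ and the split epimorphism $\xi$ are coequalisers of the same kernel pair, and $u$ is an isomorphism.
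\end{proof}

For the rest of this section, $\Ac$ is a regular category in which any two regular epimorphisms with a common domain have a pushout. Each $\Con(S)$ in $\Ac$ is then a lattice, and
\begin{equation}\label{join}
\text{the pushout of }\ S/\beta\leftarrow S\rightarrow S/\gamma\ \text{ is }\ S/(\beta\vee\gamma).
\end{equation}
Indeed, the diagonal of the pushout is a regular epimorphism, and $h$ factors through it exactly when $\Eq(h)$ contains $\beta$ and $\gamma$.

The objects of $\Reg(\Ac)$ are the regular epimorphisms $a\colon A'\to A$ of $\Ac$, and its morphisms are the commutative squares. We write $h'$ for the image of a morphism $h$ under the domain functor $\dom\colon\Reg(\Ac)\to\Ac$. The first two parts of the next lemma are the usual description of $\Reg(\Ac)$, which is also the starting point of \cite{Ev}.

\begin{lemma}\label{reg}
\begin{enumerate}
\item $\Reg(\Ac)$ has finite limits: one forms the limit in the arrow category and takes the regular epi part of the resulting arrow.
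\item $\Reg(\Ac)$ has coequalisers of kernel pairs, and its regular epimorphisms are the pushout squares of regular epimorphisms.
\item For each object $a\colon A'\to A$, the functor $\dom$ induces an order isomorphism $\Con(a)\cong\Con(A')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Taking the regular epi part is a coreflection of the arrow category onto $\Reg(\Ac)$, which gives (1). In particular, $\dom$ preserves finite limits. It is also faithful, since the objects of $\Reg(\Ac)$ are epimorphisms. For morphisms $h$ and $k$ out of $a$, it follows that $k$ coequalises $\Eq(h)$ if and only if $k'$ coequalises $\Eq(h')$; that is,
\[
\Eq(h)\leq\Eq(k)\iff\Eq(h')\leq\Eq(k').
\]
Given $\theta\in\Con(A')$, the pushout of $a$ along $A'\to A'/\theta$ is a morphism $e\colon a\to a_\theta$ of $\Reg(\Ac)$ with $\Eq(e')=\theta$. This proves (3).

By the pushout property, $k$ factors through the epimorphism $e$ if and only if $k'$ factors through $e'$, that is, if and only if $\Eq(e)\leq\Eq(k)$. So $e$ is the coequaliser of $\Eq(e)$. By (3), every kernel pair on $a$ is such an $\Eq(e)$, and (2) follows.
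\end{proof}

\begin{lemma}\label{modular}
If $\Reg(\Ac)$ is regular, then $\Ac$ and $\Reg(\Ac)$ satisfy \M.
\end{lemma}

\begin{proof}
By Lemma \ref{reg}(3), we need only consider $\Ac$. Let $\alpha,\beta,\gamma\in\Con(S)$ with $\gamma\leq\alpha$, and put $\delta=\alpha\wedge(\beta\vee\gamma)$. As $\gamma\leq\delta\leq\beta\vee\gamma$, the canonical morphisms between quotients of $S$ form a commutative square
\[
\xymatrix{
\bigl(S\to S/(\beta\wedge\delta)\bigr)\ar[r]\ar[d] & \bigl(S/\gamma\to S/\delta\bigr)\ar[d]\\
\bigl(S\to S/\beta\bigr)\ar[r] & \bigl(S/\gamma\to S/(\beta\vee\gamma)\bigr)}
\]
in $\Reg(\Ac)$. It is a pullback by Lemma \ref{reg}(1), since the pullback in the arrow category is $S\to S/\beta\times_{S/(\beta\vee\gamma)}S/\delta$, whose kernel pair is $\beta\wedge\delta$. The lower arrow is a regular epimorphism, by \eqref{join} and Lemma \ref{reg}(2). Hence so is the upper one, and by the same two facts this means that
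\[
\delta=(\beta\wedge\delta)\vee\gamma=(\alpha\wedge\beta)\vee\gamma.\qedhere
\]
\end{proof}

The main theorem of \cite{Ev} follows.

\begin{corollary}[Everaert]\label{main}
Let $\Ac$ be a regular category in which any two regular epimorphisms with a common domain have a pushout. Then these statements are equivalent:
\begin{enumerate}
\item all regular epimorphisms of $\Reg(\Ac)$ are effective descent morphisms;
\item $\Reg(\Ac)$ is regular.
\end{enumerate}
When they hold, all regular epimorphisms of $\Ac$ are effective descent morphisms as well.
\end{corollary}

\begin{proof}
By Lemma \ref{reg}, $\Reg(\Ac)$ has finite limits and coequalisers of kernel pairs. Under (1), its regular epimorphisms are pullback-stable by Lemma \ref{ff}, so (2) holds. Under (2), Lemma \ref{modular} allows us to apply Theorem \ref{descent} to both $\Reg(\Ac)$ and $\Ac$.
\end{proof}

\section{Examples}

\subsection{Categories for which $\Reg(\Ac)$ is regular}
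In \cite[Section 3]{Ev}, condition (2) of Corollary \ref{main} is checked for exact Goursat categories, ideal determined categories and categories of topological Mal'tsev algebras, and for the categories of $n$-fold regular epimorphisms in these. Those verifications make no use of descent, so they combine with the present proof as they stand.

\subsection{Relatively modular quasivarieties}
A quasivariety of algebras is a regular category whose regular epimorphisms are the surjective homomorphisms. Here $\Con(S)$ consists of the congruences whose quotient belongs to the quasivariety, so \M{} is relative modularity in the sense of \cite{KM}. By Theorem \ref{descent}, every surjection in a relatively modular quasivariety is an effective descent morphism.

\subsection{Lattices}
Condition \M{} on $\Ac$ is strictly weaker than the regularity of $\Reg(\Ac)$. The variety of lattices is congruence distributive, so it satisfies \M. Let $S$ be the chain $0<1<2<3$, let $\beta$ have the classes $\{0,1\}$, $\{2,3\}$, and let $\gamma$ have the classes $\{0\}$, $\{1,2\}$, $\{3\}$. Then $S/(\beta\vee\gamma)$ is the one-element lattice $\mathbf{1}$, so
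\[
(S\to S/\beta)\longrightarrow(S/\gamma\to\mathbf{1})
\]
is a regular epimorphism. Let $L\subseteq S/\gamma$ consist of the classes of $0$ and $3$. Pulling back along the inclusion of $(L\to\mathbf{1})$ gives $1_L\to(L\to\mathbf{1})$, which is not a pushout square.

\section{Remarks}

\subsection{}
The associativity of $\xi$ plays no part in the proof of Theorem \ref{descent}. For a regular epimorphism $p$ in a regular category satisfying \M, it is thus a consequence of the other two axioms for a descent datum.

\subsection{}
When $\Ac$ and $\Reg(\Ac)$ are both regular, the pushouts required in Corollary \ref{main} exist automatically, as noted in \cite{Ev}. To see this, let $a\colon A'\to A$ and $r\colon A'\to Y$ be regular epimorphisms. The coreflection in the proof of Lemma \ref{reg}(1), which needs no pushouts, turns the square $a\to(Y\to1)$ determined by $r$ into a morphism $h$ of $\Reg(\Ac)$ with $h'=r$. Write $h=me$ with $e$ a regular epimorphism and $m$ a monomorphism. Then $m'$ is both monic and a regular epimorphism, so we may suppose that $e'=r$. A cocone on $(a,r)$ with vertex $Z$ is the same as a morphism $k\colon a\to1_Z$ with $\Eq(e')\leq\Eq(k')$, or equivalently with $\Eq(e)\leq\Eq(k)$. Such a $k$ factors uniquely through $e$, so the square $e$ is a pushout.

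\end{document}
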